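\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\newcommand{\s}{\slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cM}{{\cal M}}
\newcommand{\cB}{{\cal B}}
\newcommand{\tf}{\tfrac}
\newcommand{\dd}{\!\cdot\!}
\begin{document}

\begin{center}
{\large\bf Two-loop supersymmetric QCD corrections to light quark\\[2mm]
pair production in $e^+e^-$ annihilation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We derive the complete ${\cal O}(\alpha_s^2)$ squark and gluino corrections to $e^+e^-\to q\bar q$, $q=u,d,s,c,b$, at leading power in the inverse sparticle masses. The squarks share a soft mass $m$, the gluino mass $M$ is independent of it, and stop and sbottom mixing are included. For $M=m$ the one-loop correction without mixing is multiplied by $1+\frac{\alpha_s}{\pi}\big(\frac{21821}{2700}+\frac{34}{45}\ln\frac{m^2}{s}\big)$, and the sbottom mixing term by $1+\frac{257}{36}\frac{\alpha_s}{\pi}$. Top--stop loops give a new shift of the axial $Z$ coupling of every quark. On the $Z$ resonance this shift is comparable to the one-loop one.
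\end{abstract}

\section*{1. Introduction}

Squarks and gluinos that are too heavy to be produced at an $e^+e^-$ collider still modify the couplings of quarks to the photon and the $Z$ boson. This effect starts at one loop. Its first QCD correction, which fixes the scale of $\alpha_s$ and contains a logarithm of the sparticle masses, therefore requires two-loop vertex graphs.

Here we compute these graphs for the five light flavours, to first order in $1/m^2$ and for any ratio $M/m$. For masses of 2 TeV they raise the one-loop terms by 20--35\%. They also contain a term proportional to $m_t^2/m^2$ with no one-loop counterpart. For a common squark mass it is the leading supersymmetric QCD correction to the forward--backward asymmetries of $u,d,s$ and $c$ quarks.

The one-loop correction was found for massless quarks in Ref.~\cite{HM}, and with quark masses and squark mixing by Djouadi, Drees and K\"onig \cite{DDK}. It has since been embedded in complete one-loop calculations in the minimal supersymmetric model \cite{full,match}. Higher orders in $\alpha_s$ are known for the squark contribution to the $\rho$ parameter \cite{rho}, for light gluinos without squarks \cite{Chet}, and for a heavy fermion in the gluon propagator \cite{LRV}. The last result covers one of our graphs. The technically closest works are the two-loop matchings for gluino dipole operators \cite{dip} and chargino penguins \cite{BBE} in $b\to s$ transitions. To our knowledge the two-loop squark--gluino correction to the vector and axial couplings has not been given before.

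Sec.~2 contains the derivation and the formulae for general masses. Sec.~3 gives closed forms for $M=m$, checks and examples, and Sec.~4 concludes. The integration rules are collected in the Appendix.

\section*{2. Formalism}

The squark mass matrix $\cM^2$ of flavour $q$ has diagonal entries $m^2$ and a real off-diagonal entry $\delta_q=m_qX_q$. The gluino has mass $M>0$ and couples through $\sqrt2\,\hat g\,\bar qT^a(P_R\tilde q_L-P_L\tilde q_R)\tilde g^a+{\rm h.c.}$ We work to first order in $s$, $m_t^2$ and $\delta_q^2/m^2$, all taken small compared with $m^2$ and $M^2$. The light quarks are massless, but $\delta_b$ is kept because it grows with $\tan\beta$. The photon and $Z$ are external currents, so electroweak and Higgs loops are excluded. By the Ward identities the corrections vanish at $s=m_t=\delta_q=0$; hence the $D$-terms and $m_q^2$ in $\cM^2$ matter only at the next power.

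For the $Z$ let $g_L=I_3-Q_qs_W^2$ and $g_R=-Q_qs_W^2$. We shall show that the sparticles act through the replacement
\begin{equation}\label{shift}
g_{L,R}\ \to\ g_{L,R}(1+F)\mp(g_L-g_R)E_q\pm Y
\end{equation}
in the ordinary QCD cross section. For the photon only $F$ appears. Parity allows us to consider left-handed quarks only.

\paragraph{Hard and soft parts.}
In the large mass expansion \cite{LRV} one sums over the subgraphs that contain all heavy lines and are irreducible in the light lines, and Taylor expands each in its external momenta and light masses. Here the subgraph is either the whole graph (hard part) or its heavy loop (soft part).

The heavy loops generate local operators. Those proportional to the quark current multiply the entire QCD amplitude, real emission included, and are accounted for by (\ref{shift}). The gluon penguin and $(DG)^2$ reduce by the equations of motion to four-quark operators of order $\alpha_s^2$, the same order as the boxes. These, like $G^3$, affect real emission only at ${\cal O}(\alpha_s^3)$. Dipole operators flip chirality and do not interfere. Thus the only remaining soft part is a four-quark operator with two legs closed on the current.

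\paragraph{The graphs.}
We use Euclidean momenta, Feynman gauge, $d=2h=4-2\ep$, and the $\overline{\rm MS}$ coupling $a_s=\alpha_s(\mu)/4\pi$ of the full theory. We put $\mu=1$ in intermediate steps, and $n_f=6$, $\beta_0=3C_A-n_f$.

Graphs with the current on the flavour line of the external quark follow from the quark self-energy in a background field \cite{NSVZ}. The covariant momentum $P$ is routed along that line and its factors are kept in order. Define
\begin{gather*}
n=k-l,\quad x=k^2,\quad z=n^2,\quad K=k+P,\quad G_k=(K^2+\cM^2)^{-1},\quad \La_k=(k^2+M^2)^{-1},\\
S=(\s n+\s P)^{-1},\qquad V_\mu=(k+l+2P)_\mu,\qquad U_\mu=\La_k\La_l(\s k\gamma_\mu\s l-M^2\gamma_\mu),
\end{gather*}
and abbreviate $\La=\La_k$, $G=1/(x+m^2)$, $H=1/(l^2+m^2)$. The inverse propagator is $\s P+2a_sC_F(D_0+a_s\sum c_iD_i)$, with $D_0=-\s k\La G_k$ and
\begin{equation}\label{graphs}
\begin{array}{cll}
i&c_i&D_i\\ \hline
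1&C_F&-\s k\La\,G_k(V_\mu G_lV_\mu/z-H)G_k\\
2&C_F&\s k\La\La_l\,G_k\,{\rm tr}(S\s l)\,G_k\\
3&C_A&\La^2\La_lG_k\{(d-2)(\s k\s l\s k-M^2\s l)+2dM^2\s k\}/z\\
4&n_f&2\La^2HG_k(\s k\s n\s k-M^2\s n)/z\\
5&-C_A/2&U_\mu G_kV_\mu G_l/z\\
6&C_F-C_A/2&-2\s l\La_lG_lV_\mu G_kS\gamma_\mu/z\\
7&C_A/2&2U_\mu G_kS\gamma_\mu/z\\
8&C_F&-\gamma_\mu S\s l\La_lG_kS\gamma_\mu/z\\
9&C_F-C_A/2&-2M^2\La\La_l\,G_kS^{\rm rev}G_{-l}\\
10&1&\gamma_\mu S\gamma_\mu\,\Pi(z)/2z
\end{array}
\end{equation}
Each loop is integrated with $e^{\ep\gamma_E}d^dk/\pi^h$, and mirror graphs are included. Graphs 1 and 2 contain squark self-energies, including the quartic tadpole, and 3 and 4 gluino self-energies. In 5--8 a gluon joins squark and gluino, quark and squark, quark and gluino, or the two quarks. Graph 9 has crossed gluinos; ``rev'' reverses the Dirac matrices but not the $P$'s. Graph 10 has a sparticle loop in the gluon propagator. The $\gamma_5$ part of the trace in graph 2 vanishes, since that subgraph has only two independent momenta.

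\paragraph{The term of order $s$.}
Set $\delta_q=0$ and expand to third order in $P$. Replace the three factors, from left to right, by the outgoing momentum $p'$, a polarization $e$ with $e\dd p=e\dd p'=0$, and the incoming momentum $p$. Between on-shell spinors each graph is a multiple of $\omega\s e$, where $\omega=p\dd p'=s/2$. We call this multiple $D_i$ as well. With $v=1-t$ and $\Delta=vm^2+tM^2$, let
\begin{equation}
[w]_j=e^{j\ep\gamma_E}\Gamma(1+j\ep)\int_0^1\frac{dt\;w}{\Delta^{1+j\ep}},\qquad [w]=[w]_1 .
\end{equation}
Then $D_0=[v^3/3]$, and $F=a_sC_FsD_0$ is the heavy mass limit of Ref.~\cite{DDK}. We also write
\[
N_m=\tf1\ep-\ln m^2,\quad N_M=\tf1\ep-\ln M^2,\quad \rho=\ln\frac{M^2}{m^2},\quad L=\ln\frac{m^2}{-s-i0},\quad D_m=-\frac{\partial D_0}{\partial m^2}.
\]
In $x$ integrals $\ell=\ln(1+x/m^2)$ and $\la=\ln(1+x/M^2)$. In $t$ integrals $\ell=-\ln t$ and $\la=-\ln v$, corresponding to the substitutions $x=m^2v/t$ and $x=M^2t/v$ respectively.

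For graphs 1 and 2 we use two identities, valid for this projection, with ${\cal D}=(n+P)^{-2}$:
\begin{align}
V_\mu G_lV_\mu&=2-zG_l+\{G_k^{-1}-2\cM^2,G_l\}+4P_\mu G_lP_\mu,\label{id}\\
{\rm tr}(S\s l)&=\{G_k^{-1}+M^2-\cM^2-\La_l^{-1},{\cal D}\}-2+4\omega\,l\dd e/z^2 .\nonumber
\end{align}
Integrating over $l$ and combining mirror terms gives
\begin{align}
D_1&=-2\s k\La\big(G_k\cB_m-2G_k\cM^2\cB_mG_k+m^2(N_m+1)G_k^2-4\omega\,k\dd e\,G^2\beta_m\big),\nonumber\\
D_2&=2\s k\La\big(G_k\cB_M+G_k(M^2-\cM^2)\cB_MG_k+M^2(N_M+1)G_k^2+2\omega\,k\dd e\,G^2I\big),\label{op}
\end{align}
where $\bar u=1-u$ and
\begin{gather*}
\cB_m=\Gamma(\ep)\!\int_0^1\!du\,(u\bar uK^2+u\cM^2)^{-\ep}-\tf23\omega\,k\dd e\,\frac{(x+2m^2)\ell-2x}{x^3},\\
\cB_M=\Gamma(\ep)\!\int_0^1\!du\,(u\bar uK^2+uM^2)^{-\ep}+\tf23\omega\,k\dd e\,\frac{dI}{dx},\\
\beta_m=\frac{x-m^2\ell}{x^2},\qquad\beta_M=\frac{x-M^2\la}{x^2},\qquad I=-\La(N_M+1-\la+M^2\beta_M).
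\end{gather*}
The $k$ integrals converge. In four dimensions a term $-\s k\La f(K^2)$ contributes $-\frac1{18}\int dx\,x^3\La f'''=\frac13M^6\int dx\,\La^4f$. Let $D_*$ denote the first term of $D_1$, which will recur. We obtain
\begin{align}
D_*&=2D_0N_m+\tf19[-3\ell+3v+2v^2+12v^3],\nonumber\\
D_1&=2D_0N_m-2m^2D_m(N_m+3)+\tf19[(-3+12v-12v^3)\ell+3v-2v^2+34v^3],\label{D12}\\
D_2&=-2D_0N_M-(4M^2-2m^2)D_m(N_M+1)\nonumber\\
&\quad+\tf19[12tv(\la-N_M-\tf53)+6+5v-26v^2+12v^3].\nonumber
\end{align}

Graphs 3 and 4 replace $\La$ in $D_0$ by
\begin{equation}\label{D34}
-\La N_M-M^2\La^2(6N_M+8)+\phi_3\quad\text{and}\quad-\La N_m+2M^2\La^2(N_m+1)+\phi_4 .
\end{equation}
With $\chi=2+m^2/x-(1+m^2/x)^2\ell$, the remainders are
\[
\phi_3=-\frac1x+\la\Big(\frac{x+M^2}{x^2}+\frac{4M^2\La}{x}\Big),\qquad\phi_4=-\La\chi+2M^2\La^2(\chi-1).
\]
Each contributes $\frac13\int dx\,x^3G^4\phi$. After integration by parts these contributions are
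\begin{equation}
\tf19[1-\tf32v-8v^2+22v^3-12v^3\la]\quad\text{and}\quad[w_T],\qquad w_T=(v-\tf43v^2)\ell-v^2+\tf53v^3 .
\end{equation}

Next, $\s k(\s k+\s l)\s l=k^2\s l+l^2\s k$, and $S\s n=1$ on the incoming spinor. Hence $D_5=-D_*+D_5'$ and $D_6=D_*+D_6'$, where
\[
D_5'=2\La\La_lG_k(\s k\s P\s l-M^2\s P-2M^2\s k)G_l/z,\qquad D_6'=-4\s l\La_lG_l(l+P)_\mu G_kS\gamma_\mu/z .
\]
The two copies of $D_*$ have total colour factor $C_F$.

In graphs 5--9 we combine the heavy propagators. Let $\xi$ and $\eta=1-\xi$ be the total Feynman parameters of the $k$ and $l$ lines, and $\sigma=\xi\eta$. Let $b$ and $b'=v-b$ be the squark shares of $\xi$ and $\eta$, and put $k=r+\eta n$, $l=r-\xi n$. The parameter-weighted sums of squark momenta to the left and right of the current define $a'r+\nu'n$ and $ar+\nu n$. The shift $r\to r-a'p'-ap$ leaves the factor
\begin{equation}\label{exp}
\exp(-2\nu'n\dd p'-2\nu\,n\dd p+2aa'\omega),
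\end{equation}
and the $r$ integration sets $r_\mu r_\nu\to\delta_{\mu\nu}/2$. Define $Z=z+2n\dd p$, $Z'=z+2n\dd p'$, $R=n\dd p'+\omega$ and $W=2(1-h)\s n\s e\s n+4(n\dd p+R)\s e$. According to where the current is attached, (\ref{exp}) is multiplied by
\begin{align}
6',\ \tilde q:\quad&\tf8{zZ}\big\{\kappa\,n\dd e\,\s n\big(1-h+\xi^2Z-2\theta(\xi-a)\omega\big)+\s e\big((\xi-a)n\dd p+\theta R-\xi Z\big)\big\},\nonumber\\
6',\ \text{seagull}:\quad&4\xi\s e/z,\nonumber\\
6',\ q:\quad&\tf2{zZZ'}\big\{W+2\xi Z'(\xi Z-2tR)\s e\big\},\nonumber\\
7,\ \tilde q:\quad&-\tf4{zZ}\big\{\eta\,n\dd e\,\s n\big(4+2M^2-4\eta(\xi z+(\xi+a)n\dd p+a'R)\big)\nonumber\\
&\qquad\quad+\s e\big((\ep\eta-h\xi)z-2(\xi+a)n\dd p-2a'R\big)\big\},\label{num}\\
7,\ q:\quad&\tf2{zZZ'}\big\{(h-1+M^2-\sigma z-2\eta v\,n\dd p')W+2\eta Z'(\xi Z+2vR)\s e\big\},\nonumber\\
8,\ \tilde q:\quad&\tf W{zZZ'}+\tf{4(h-1)t}z\,n\dd e\,\s n\big(\tf{a'}Z+\tf a{Z'}\big),\qquad\quad 8,\ q:\quad-\tf{2vW}{zZZ'},\nonumber\\
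9,\ \tilde q:\quad&\tf{8M^2\eta}Z\,n\dd e\,\s n,\qquad\quad 9,\ q:\quad\tf{2M^2}{ZZ'}\big\{\s n\s e\s n-2(n\dd p+R)\s e\big\}.\nonumber
\end{align}
Here $(\kappa,\theta)=(-\xi,-a')$ on the $l$ line and $(\eta,1-a')$ on the $k$ line. In ``$8,q$'' the right-hand quark and in ``$9,\tilde q$'' the left-hand squark are counted twice, by symmetry. The first term of ``$7,\tilde q$'' is finite and is written at $d=4$.

We take the order $\omega$, integrate over $n$ with (\ref{A1}), and integrate over the position of the current. Each graph then equals $[w_i]_2$. With $\Theta=1/\ep+\ln\sigma$ and $\hat M=(1+2\ep)M^2/\Delta$,
\begin{align*}
w_5'&=\int_0^v\!db\!\int_b^{b+t}\!\!d\xi\,\Big\{\tf{6v^2-28bb'}{3\xi}+\tf{2b^2}{3\xi^2}+\hat M\Big(\tf{6v^3-(12+8v)bb'}{3\xi}+\tf{6vb^2+4b^3}{9\xi^2}+\tf{4b^3}{9\xi^3}\Big)\Big\},\\
w_6'&=\int_0^v\!d\xi\,\Big\{(2b'^2-2\xi^2+\tf43t\xi+\tf83\sigma)\Theta+\tf{b'^2}3\big(17-\tf6\eta-\tf2{\eta^2}\big)-\tf{4b'^3}9\big(\tf3\eta+\tf2{\eta^2}+\tf1{\eta^3}\big)\\
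&\qquad+\tf\xi\eta\big(4b'-\tf23t-(4+2v)\xi+4\xi^2\big)+\tf\xi9(49\xi-44-16v)\Big\},\qquad b'=v-\xi,\\
w_7&=\int_0^t\!d\eta\,\Big\{\tf83(1+\tf\ep2)v^3\eta^{\ep-1}+\tf{16\sigma-4\eta v-6v^2}3\Theta+v^2+\tf{2v^2\eta}{3\xi}+\tf{74\eta v-104\sigma}9\\
&\qquad+\hat M\Big(\tf{8\sigma+4\eta v}3\Theta+\tf{46\eta v-52\sigma}9-\tf{2v^3\eta}{9\xi^2}-\tf{2v^2(\eta+v)}{3\xi}\Big)\Big\},\\
w_8&=-(2tv^2+\tf13v^3)\Theta+\tf{10}9tv^2+\tf12v^3,\qquad\sigma=tv,\\
w_9&=\hat M\int_0^v\!db\!\int_b^{b+t}\!\!d\xi\,\Big\{\tf43\Theta-\tf29+\tf{4b(1+b')}{3\xi}+\tf{2b^2}{3\xi^2}+\tf{4b^3}{9\xi^3}+\tf{2b^2(b-b')}{3\xi^2\eta}\Big\}.
\end{align*}
The symmetry $(b,\xi)\leftrightarrow(b',\eta)$ was used in $w_5'$ and $w_9$. Eqs.~(\ref{A2})--(\ref{A4}) now give
\begin{align}
9D_5'&=[(22-14v-46v^3+56v^4)\ell+(22v^3-56v^4)\la-22v+4v^2],\nonumber\\
9D_6'&=[(18v^2-14v^3)N_m-(38-24v+24v^2-16v^3)\ell+38v-12v^2-22v^3],\nonumber\\
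9D_7&=[(8-12v+18v^2+10v^3)N_M-(8-12v+36v^2-16v^3)\la\nonumber\\
&\qquad-23+23v-8v^2+14v^3],\label{D59}\\
9D_8&=[(15v^3-18v^2)(N_m-2\ell)-17v^2+22v^3],\nonumber\\
9D_9&=[(24v^2-12v)N_m+(16v-36v^2+6v^3+8v^4)\ell\nonumber\\
&\qquad-(12v+12v^2+6v^3+8v^4)\la+38v-28v^2+4v^3].\nonumber
\end{align}

In the soft parts the light quark loop gives $\int_nS=\frac23\Omega\,\omega\s e$, with $\Omega=1/\ep-\ln(-s)+5/3$. We keep the $d$-dimensional Dirac structure of each heavy subgraph, so no Fierz identity is needed. The one-loop gluon penguin is $D_0$ for emission from the squark and $[t^2-t^3/3]$ for emission from the gluino. The soft parts of graph 2, graph 9 and graphs 6--8, with their colour factors, are therefore
\begin{equation}\label{soft}
\tf43\Omega\Big\{C_F[tv]-c_9[2v^2-v+\ep tv]-(1-\ep)\big(c_6D_0+c_7[t^2-\tf13t^3]\big)\Big\}.
\end{equation}

In graph 10 a particle of mass $m_0$ gives $\Pi=\Gamma(\ep)\int_0^1 d\xi\,f\,(m_0^2+\sigma z)^{-\ep}$. Here $f=4C_A\sigma$ for the gluino and $f=n_f(1-4\sigma)$ for the squarks. The hard and soft parts are $-\frac23m_0^{-2-4\ep}\int d\xi\,\sigma f(\Theta-\frac{13}6)$ and $\frac23(1-\ep)\Omega\,m_0^{-2-2\ep}\int d\xi\,\sigma f$. Their sum is
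\begin{equation}\label{D10}
D_{10}=\frac{4C_A}{45M^2}\Big(L+\rho+\frac{22}5\Big)+\frac{n_f}{45m^2}\Big(L+\frac{49}{10}\Big).
\end{equation}

\paragraph{Renormalization.}
The quark wave function adds $-C_FD_0(N_m-2J)$, where $J=\int_0^1dt\,v\ln(\Delta/m^2)$. All poles then sum to
\[
\tf1\ep\big(\beta_0+2\beta_0M^2\partial_{M^2}+4C_FM^2\partial_{m^2}\big)D_0 .
\]
They are cancelled, for every $M/m$, by the standard counterterms $\delta\hat g^2/\hat g^2=\delta M/M=-a_s\beta_0/\ep$ and $\delta m^2=-4a_sC_FM^2/\ep$. In dimensional regularization supersymmetry requires $\hat g^2=g_s^2\{1+a_s(\frac43C_A-C_F)\}$ \cite{MV}.

The finite terms with $D_m$ in (\ref{D12}) and with explicit $\La^2$ in (\ref{D34}) are absorbed by evaluating $D_0$ at
\begin{align}
\bar m^2&=m^2+a_sC_F\Big(4m^2+4M^2-2m^2\ln\frac{m^2}{\mu^2}-(4M^2-2m^2)\ln\frac{M^2}{\mu^2}\Big),\nonumber\\
\bar M^2&=M^2\Big\{1+a_sC_A\Big(8-6\ln\frac{M^2}{\mu^2}\Big)-2a_sn_f\Big(1-\ln\frac{m^2}{\mu^2}\Big)\Big\}.\label{mass}
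\end{align}
These masses do not depend on $\mu$ at this order, and for $M=m$ they are the pole masses. We use them from now on and drop the bars. Adding all terms gives our main result:
\begin{equation}\label{F}
F=a_sC_Fs\Big\{D_0+a_s\Big(\big(\beta_0\ln\tf{\mu^2}{m^2}+2C_F(\rho+J)\big)D_0+D_{10}+\int_0^1\!\frac{dt}\Delta\,(C_Fw_F+C_Aw_A+n_fw_T)\Big)\Big\},
\end{equation}
\begin{align*}
9w_F&=(-44+52v-24v^2-20v^3+8v^4)\ell-(24v^2+6v^3+8v^4)\la\\
&\quad+6+95v-111v^2+\tf{169}3v^3+12tv\rho+(24v-36v^2-4v^3)L,\\
9w_A&=(8-13v+30v^2+12v^3-32v^4)\ell-(4-12v+12v^2+12v^3-32v^4)\la\\
&\quad-\tf{79}6-17v+20v^2+42v^3-(4-6v+9v^2+2v^3)\rho+(12v^2-4)L .
\end{align*}

\paragraph{Squark mixing.}
For the term in $\delta_q^2$ we may set $p=p'=0$. The $Z$ current is $g_L$ times the conserved flavour current, which is not corrected, plus $g_R-g_L$ times the current of $q_R$ and $\tilde q_R$. The second current acts between two mass insertions. So the ordered factors $(p',e,p)$ become $(\delta_q,e,\delta_q)$. The exponential (\ref{exp}) is replaced by $\delta_q^2$ times the product of the total squark parameters on the two sides of the current.

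Eqs.~(\ref{op}) and (\ref{num}) still apply, but two points need care. The quartic vertex has the opposite sign between $\tilde q_L$ and $\tilde q_R$, so a mass insertion in the tadpole cancels the one in the term $-zG_l$ of (\ref{id}); this is built into (\ref{op}). In graph 9, one insertion on each squark makes the inner quark right-handed, and $M^2S^{\rm rev}$ becomes $\s kS^{\rm rev}\s l$.

In units $m=1$, put $\langle f\rangle=\frac12\int_0^\infty dx\,x^2G^4f$ and $\langle\!\langle w\rangle\!\rangle=\int_0^1dt\,\Delta^{-2}\int_0^vdb\int_b^{b+t}d\xi\,w/\sigma$. Now $\hat M=2M^2/\Delta$, and we write $B=2-\la/(x\La)$. The one-loop graph is $\tilde D_0=\langle\La\rangle$. After the mass shifts are absorbed, each two-loop graph is a pole factor times $\tilde D_0$ plus a finite part $\tilde D_i$:
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{array}{crlr}
i&\text{pole}&\tilde D_i&M=m\\ \hline
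1&10N_m&[(4t^2-\frac52t-2t^3)\ell+12v^2t-\frac32vt+2vt^2+\frac16v^2(1-2t)]&\frac{23}{36}\\
{*}&2N_m&[2v^2t+\frac12t(\ell-v)+\frac16v^2]&\frac{19}{72}\\
2&-6N_M&-2\langle3B\La+\beta_M+4(M^2-1)(B-1)G\La\rangle&-\frac5{36}\\
3&-N_M&\langle\phi_3\rangle&\frac5{36}\\
4&-N_m&\langle\phi_4\rangle&-\frac1{36}\\
5'&0&\langle\!\langle\hat M(\frac13v^3+b^2(\frac13b+b')/\xi-2bb')-bb'\rangle\!\rangle&\frac1{24}\\
6'&0&[t(\ell-v)+v^2(t-2t\ell-\frac13-\frac23v)]&-\frac7{24}\\
7&8N_M&4\langle\La(1-2\la-M^2\beta_M)\rangle&-\frac{17}{72}\\
8&-N_m&\frac16\int_0^1dt\,v^3\Delta^{-2}(\frac12-\ln(tv/\Delta))&\frac{17}{144}\\
9&0&\langle\!\langle\hat Mb^3/(3\xi)-b^2b'(2/\eta+1/\xi)-bb'\rangle\!\rangle&-\frac18
\end{array}
\end{equation}
Including the wave function, the poles total $(\beta_0+4C_F)/\ep$. They cancel against the counterterm of $\hat g^2$ and the standard renormalization $\delta_q\to\delta_q(1-2a_sC_F/\ep)$. With $c_*=C_F$ and $\delta_q=\delta_q(\mu)$ we find
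\begin{align}
E_q=2a_sC_F\frac{\delta_q^2}{m^4}\Big\{&\tilde D_0+a_s\sum_ic_i\tilde D_i\nonumber\\
&+a_s\tilde D_0\Big((\beta_0+4C_F)\ln\tf{\mu^2}{m^2}+C_F(6\rho+2J-1)+C_A(\tf43-3\rho)\Big)\Big\}.\label{E}
\end{align}

\paragraph{The singlet term.}
Finally, the current may sit on a closed flavour loop. Pure squark loops vanish by colour or by Furry's theorem. This leaves the quark--squark loop of graph 4, an analogue of the top quark triangle of Ref.~\cite{KK}. Its vector part vanishes by charge conjugation. Its hard term of order $s$ cancels between flavours because $\sum_fI_3^f=0$.

At zero momentum transfer a vector insertion is a total derivative. Subtracting it from the axial insertion gives, for flavour $f$ and in units of $I_3^f$, the chirality conserving and chirality flipping gluino vertices
\[
V_+=-\int_l\Big(\frac{2m_f^2\s eH}{z^2}+\frac{4\delta_f^2\,l\dd e\,\s nH^4}z\Big),\qquad V_T=-im_f\delta_f\int_l\frac{(\s n\s e-\s e\s n)H^2}{z^2}.
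\]
The soft part adds $2G\s e\int_0^1du\,(u\bar us-m_f^2)\{1/\ep-\ln(m_f^2-u\bar us)\}$ to $V_+$. The shift of the quark vertex is
\[
Y\s e=-2a_s^2C_F\sum_fI_3^f\int_k\La^2G\big(\s kV_+\s k+M^2V_++iM(\s kV_T-V_T\s k)\big).
\]
Inserting (\ref{A5}), we find that the poles cancel before the $k$ integration. One integration by parts in the $\delta_f^2$ term gives
\begin{align}
Y=a_s^2C_F\int_0^\infty\!dx\,\Big\{&x(x-2M^2)\La^2G^2\big(\Phi-m_t^2(1-\tf{m^2}x)\ell\big)-3Mm_t\delta_t\La^2G(\ell-xG)\nonumber\\
&+\tf16(\delta_t^2-\delta_b^2)(\tf x{m^2}-\ell)\La G(2\La-G)\Big\},\label{Y}
\end{align}
where, with $s\to s+i0$,
\[
\Phi=\int_0^1du\,\Big\{(m_t^2-u\bar us)\ln\frac{m_t^2-u\bar us}{m^2}+u\bar us\ln\frac{-u\bar us}{m^2}\Big\}.
\]
This holds for any $s/m_t^2$.

Eqs.~(\ref{F}), (\ref{E}) and (\ref{Y}) complete (\ref{shift}). On the $Z$ resonance, with $y_q={\rm Re}\,Y-I_3E_q$, the partial widths and asymmetries change by
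\begin{equation}\label{obs}
\frac{\delta\Gamma_q}{\Gamma_q}=2\,{\rm Re}\,F+\frac{2I_3y_q}{g_L^2+g_R^2},\qquad\frac{\delta A_{FB}}{A_{FB}}=\frac{4g_Lg_R\,y_q}{I_3(g_L^2+g_R^2)} .
\end{equation}

\section*{3. Results}

For $M=m=\mu$ the coupling equals that of six-flavour QCD, and $\rho=J=0$. The integrals of $w_F$, $w_A$ and $w_T$ over $t$ are $\frac{19}{216}-\frac L9$, $\frac{23}{108}$ and $\frac1{54}$. The relative correction in (\ref{E}) is $a_s(\frac{61}6C_F+\frac{19}3C_A-\frac23n_f)$. In (\ref{Y}) the coefficient of $\Phi$ integrates to zero. For SU(3), with $\hat X=X_t/m$,
\begin{subequations}\label{deg}
\begin{align}
F&=\frac{\alpha_s}\pi\,\frac s{36m^2}\Big\{1+\frac{\alpha_s}\pi\Big(\frac{21821}{2700}+\frac{34}{45}L\Big)\Big\},\\
E_q&=\frac{\alpha_s}\pi\,\frac{\delta_q^2}{36m^4}\Big\{1+\frac{257}{36}\,\frac{\alpha_s}\pi\Big\},\\
Y&=\Big(\frac{\alpha_s}\pi\Big)^2\frac1{288}\Big\{\frac{m_t^2}{m^2}\big(\hat X^2-6\hat X-10\big)-\frac{\delta_b^2}{m^4}\Big\}.
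\end{align}
\end{subequations}

The calculation is analytic and was done without computer algebra. Besides the cancellation of poles, four parts of it can be compared with known results.
\begin{enumerate}
\item Replacing $C_A$ by $2T_F$ in the first term of (\ref{D10}) describes a heavy quark. It gives $2\,{\rm Re}\,F=(\frac{\alpha_s}\pi)^2T_FC_F\frac s{M^2}(\frac{22}{225}+\frac1{45}\ln\frac{M^2}s)$, as in Ref.~\cite{LRV}.
\item At $M=m$, $\bar M$ in (\ref{mass}) is the gluino pole mass of Ref.~\cite{MV}.
\item For $\La\to1/M^2$ the one-loop graph becomes a squark current correlator. Its gluon correction is $D_1-D_*+2\La G_k\s PG_l/z$. As $t\to0$ the weights of $D_1-D_*$ and of the last term each tend to 2, while that of $D_0$ tends to $\frac13$. This reproduces the coefficients $\frac13$ and 4 of the scalar QED $\beta$ function.
\item With mixing, the same combination gives $\frac56+2$, against $\frac16$ at one loop. The gluon self-energy multiplies $\delta_q^2$ by $1+8a_sC_F$ on shell. The on-shell correction factor is thus $1+9a_sC_F$, which is the small-splitting limit of the gluon correction to $\Delta\rho$ \cite{rho}.
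\end{enumerate}

As an example, insert $m=2$ TeV, $\alpha_s(m)=0.083$ and a running top mass of 150 GeV into (\ref{deg}). The two-loop terms increase ${\rm Re}\,F$ by 34\% at $\sqrt s=M_Z$ and by 27\% at 500 GeV. They increase $E_b$ by 19\%, which strengthens the negative effect of sbottom mixing on $\Gamma_b$ found in Ref.~\cite{DDK}.

For an up-type quark the one-loop shift of $(g_L-g_R)/2$ is $F/4$. Neglecting $\delta_b$, the singlet term relative to it is
\begin{equation}
\frac{\alpha_s}{2\pi}\,\frac{m_t^2}s\,\big(\hat X^2-6\hat X-10\big).
\end{equation}
On the resonance this equals $-0.36$ for $\hat X=0$, $-0.67$ for $\hat X=\sqrt6$ and $+0.38$ for $\hat X=-\sqrt6$. The signs are reversed for down-type quarks. Since $F$ drops out of $A_{FB}$ in (\ref{obs}), $Y$ is the only correction to the $u,d,s$ and $c$ asymmetries at this order.

\section*{4. Summary and Conclusions}

We have extended the supersymmetric QCD correction to light quark pair production from one loop to two, at leading power in the heavy masses. The result is given by (\ref{F}), (\ref{E}) and (\ref{Y}) for any $M/m$, and by (\ref{deg}) for equal masses. In our example the one-loop terms are too small by a fifth to a third of their size, and on the $Z$ resonance they miss a comparable axial shift from top--stop loops.

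The effects remain small in absolute terms: in the same example $2\,{\rm Re}\,F$ is about $4\times10^{-6}$ on the resonance and $10^{-4}$ at 500 GeV. Our two-loop result does not cover top quark production, unequal soft squark masses, or energies near the squark threshold. There the one-loop formulae of Ref.~\cite{DDK} are still needed.

\section*{Appendix: Loop Integrals}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The integral over the sum of the heavy Schwinger parameters is fixed by dimensional analysis. For the term of order $s$ it gives $\Gamma(1+2\ep)\Delta^{-1-2\ep}$ and turns a numerator $M^2$ into $\hat M$. The sum may then be set to one. The $n$ integral is $\int_ne^{-\sigma z}$ times the integrand, which amounts to
\begin{equation}\label{A1}
\s n\,n\dd e\to\frac zd\,\s e,\quad n\dd p\,n\dd p'\to\frac zd\,\omega,\quad\s n\,n\dd e\,n\dd p\,n\dd p'\to\frac{z^2\omega\s e}{d(d+2)},\quad z^{-c}\to\frac{\Gamma(h-c)}{\Gamma(h)}\,\sigma^{c-h}.
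\end{equation}
Since $M^2=\Delta+v\,\partial_t\Delta$, a weight that vanishes at $t=0$ obeys
\begin{equation}\label{A2}
[\hat Mw]_2=[2\ep w+v\,\partial_tw]_2 .
\end{equation}
Equate the two Euler representations of ${}_2F_1(1+\ep,1;j+2;1-M^2/m^2)$ and expand in $\ep$. With $H_j=\sum_{i=1}^j1/i$ this gives, up to ${\cal O}(\ep)$,
\begin{equation}\label{A3}
[v^j/\ep]_2=[v^j(N_m-\ell+\la+H_j)],\qquad[t^j/\ep]_2=[t^j(N_M+\ell-\la+H_j)].
\end{equation}
For $K_{j,c}=\int_t^1d\xi\,(\xi-t)^j\xi^{-c}$ one has $K_{0,1}=\ell$. The remaining parameter integrals follow from
\begin{gather}
K_{j,1}=\frac{v^j}j-tK_{j-1,1},\qquad K_{j,c}=\frac{jK_{j-1,c-1}-v^j}{c-1},\nonumber\\
(j+1)\int_0^v\!db\!\int_b^{b+t}\!d\xi\,\frac{b^j}{\xi^c}=v^{j+1}\!\int_v^1\frac{d\xi}{\xi^c}+\frac{v^{j+2-c}}{j+2-c}-K_{j+1,c},\label{A4}\\
j\int_0^v\!d\xi\,\xi^{j-1}\ln\sigma=\ell-v^j\Big(\ell+\la+\frac1j\Big)-\sum_{i=1}^j\frac{v^i}i,\qquad\int_0^v\!db\!\int_b^{b+t}\!d\xi\,\ln\sigma=v^2\la+t^2\ell-3tv.\nonumber
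\end{gather}
The singlet term uses
\begin{gather}
\int_l\frac H{z^2}=-G\Big(N_m-\Big(1-\frac{m^2}x\Big)\ell\Big),\qquad\int_l\frac{n_\mu H^2}{z^2}=k_\mu\frac{\ell-xG}{x^2},\nonumber\\
\int_l\frac{l\dd e\,\s nH^4}z=-\frac1{12m^2}\Big(\s e\,\beta_m+2k\dd e\,\s k\,\frac{d\beta_m}{dx}\Big).\label{A5}
\end{gather}

\begin{thebibliography}{99}
\bibitem{HM} K. Hagiwara and H. Murayama, Phys. Lett. B246 (1990) 533.
\bibitem{DDK} A. Djouadi, M. Drees and H. K\"onig, hep-ph/9305310.
\bibitem{full} W. Hollik and C. Schappacher, Nucl. Phys. B545 (1999) 98; S. Heinemeyer, W. Hollik, A.M. Weber and G. Weiglein, arXiv:0710.2972.
\bibitem{match} S. Kraml, A. Lessa, S. Prakash and F. Wilsch, arXiv:2506.05201.
\bibitem{rho} A. Djouadi, P. Gambino, S. Heinemeyer, W. Hollik, C. J\"unger and G. Weiglein, hep-ph/9612363 and hep-ph/9710438.
\bibitem{Chet} K.G. Chetyrkin, hep-ph/9608480.
\bibitem{LRV} K.G. Chetyrkin, Phys. Lett. B307 (1993) 169; S.A. Larin, T. van Ritbergen and J.A.M. Vermaseren, hep-ph/9411260.
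\bibitem{dip} C. Bobeth, M. Misiak and J. Urban, hep-ph/9904413; C. Greub, T. Hurth, V. Pilipp, C. Sch\"upbach and M. Steinhauser, arXiv:1105.1330.
\bibitem{BBE} C. Bobeth, A.J. Buras and T. Ewerth, hep-ph/0409293.
\bibitem{NSVZ} V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov, Fortsch. Phys. 32 (1984) 585.
\bibitem{MV} S.P. Martin and M.T. Vaughn, hep-ph/9308222.
\bibitem{KK} B.A. Kniehl and J.H. K\"uhn, Nucl. Phys. B329 (1990) 547.
\end{thebibliography}
\end{document}
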